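\documentclass[centertags,12pt]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}

\title{The classification of hyperovals on curves of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a power of $2$. The classification of the hyperovals of $\PG(2,q)$ is an open problem which goes back to Segre. Caullery and Schmidt solved it for graphs of polynomials of small degree, where only translation and Segre hyperovals occur. In this paper we solve it for all absolutely irreducible plane curves of small degree, with no assumption on genus or singularities. If such a curve has degree $n$, if $q\geq(2n)^{13}$, and if a hyperoval has at least $q-q/(20n)$ points on it, then the hyperoval is a translation, Segre, Payne, Adelaide or Subiaco hyperoval. The curve is determined as well. For rational curves it is enough that $q\geq(8n)^4$.
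\end{abstract}

\maketitle

\noindent{\em Keywords}: hyperoval; o-polynomial; algebraic curve; branch; monodromy group.

\section{Introduction}

Let $q$ be a prime power. An \emph{arc} of $\PG(2,q)$ is a set of points no three of which are collinear. For $q$ odd an arc has at most $q+1$ points, and Segre \cite{Segre} proved that those of this size are conics. For $q=2^h$ the maximum is $q+2$, and the arcs attaining it are called \emph{hyperovals}. In suitable coordinates every hyperoval has the form
\[
D(f)=\{(x:f(x):1): x\in\F_q\}\cup\{(1:0:0),(0:1:0)\},
\]
and $f\in\F_q[X]$ is then an \emph{o-polynomial}. Hyperovals give rise to MDS codes, generalized quadrangles \cite{Payne,COP} and bent functions \cite{CM}. Their classification has been open since the 1950s; see \cite[Chapter 8]{Hir}.

The known infinite families are the translation hyperovals (which include the regular ones), the hyperovals of Segre \cite{SB} and Payne \cite{Payne}, the Adelaide \cite{COP} and Subiaco \cite{CPPR} hyperovals, and those of Glynn \cite{Glynn} and Cherowitzo \cite{Che}. The first five arise from rational curves whose tangents all pass through one point, the \emph{nucleus}. The translation, Segre and Payne curves are
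\begin{align}
&(t^{2^e}:t:1), && \gcd(e,h)=1,\label{eq:T}\\
&(t^6:t:1), && h\text{ odd},\label{eq:Se}\\
&(t^6:t^5+t^3+t:1), && h\text{ odd},\label{eq:P}
\end{align}
with $t\in\F_q\cup\{\infty\}$. For the other two, identify $\PG(2,q)$ with the Baer subplane of $\PG(2,q^2)$ formed by the points $(z:z^q:c)$, $z\in\F_{q^2}$, $c\in\F_q$. The Adelaide and Subiaco curves are
\begin{align}
&(t^3:t^{-3}:1+t^2+t^{-2}), && h\text{ even},\label{eq:A}\\
&(t:t^{-1}:1+at^5+a^{-1}t^{-5}), && a^{q+1}=1,\label{eq:Su}
\end{align}
with $t^{q+1}=1$; see Abdukhalikov \cite{Abd1,Abd2} for these forms. In each case the hyperoval consists of the $q+1$ points listed and the nucleus. The curves \eqref{eq:A} and \eqref{eq:Su} have degrees $6$ and $10$. Curves of these degrees were used in \cite{PT,OT} to find the collineation groups of the two families.

It is therefore natural to ask which hyperovals lie on a curve whose degree is small compared with $q$. For the curves $Y=X^k$ this was a conjecture of Segre and Bartocci \cite{SB}, proved by Hernando and McGuire \cite{HM} and again by Zieve \cite{Zieve}. The strongest result known to us is the following.

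\begin{theorem}[Caullery and Schmidt \cite{CS}]\label{th:CS}
An o-polynomial of $\F_q$ of degree less than $\frac12q^{1/4}$ is equivalent to $X^6$ or to some $X^{2^e}$.
\end{theorem}

The graph of a polynomial of degree $n$ is a very special curve: it is rational and has a point of multiplicity $n-1$. In particular, Theorem \ref{th:CS} does not reach the Payne, Adelaide and Subiaco hyperovals. Our main result answers the question for every absolutely irreducible curve.

\begin{theorem}\label{main}
Let $\cC$ be an absolutely irreducible plane curve of degree $n\geq2$ defined over $\F_q$. Assume that $q\geq(2n)^{13}$, or that $\cC$ is rational and $q\geq(8n)^4$. Let $\cK$ be an arc of $\PG(2,q)$ with
\[
|\cK\cap\cC|\geq q-\frac{q}{20n}.
\]
If $q$ is odd, then $\cC$ is a conic containing $\cK$. If $q$ is even, then $\cC$ is projectively equivalent over $\F_q$ to one of \eqref{eq:T}--\eqref{eq:Su}, and $\cK$ is contained in the corresponding translation, Segre, Payne, Adelaide or Subiaco hyperoval.
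\end{theorem}

O-polynomials are often given by rational functions or by fractional exponents, and their degree as polynomials may then be comparable with $q$. Theorem \ref{main} applies to such expressions.

\begin{corollary}\label{cor}
Let $f$ be an o-polynomial of $\F_q$, and let $g_1,g_2\in\F_q(t)$ have degree at most $\frac1{16}q^{1/4}$. Suppose that, on the set of $t\in\F_q$ where both are defined, $g_1$ is injective and $f(g_1(t))=g_2(t)$. Then $D(f)$ belongs to one of the five families above. If $g_1=t^b$ and $g_2=t^a$ with $a,b\in\mathbb Z$, then $D(f)$ is a translation or a Segre hyperoval.
\end{corollary}

We make no claim about hyperovals which lie only on curves of large degree, or which are spread over several components of a reducible curve.

As in the work of Bartoli and Montanucci \cite{BM} on scattered polynomials, the combinatorial hypothesis prevents an auxiliary variety from having an absolutely irreducible component over $\F_q$, and the branches centered at singular points then limit the ways in which that variety can split. Here the variety is the surface of collinear triples of $\cC$. The proof also uses the list of finite $2$-transitive groups, and so depends on the classification of finite simple groups.

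\section{An approach based on branches and monodromy}\label{sec:approach}

Singular points were used to produce absolutely irreducible components by Janwa, McGuire and Wilson \cite{JMW}, and later in \cite{HM}. In \cite{BZ,BM} the singular points are replaced by their branches, which gives sharper input for B\'ezout's Theorem. Since our curve has no prescribed equation, we record its branches as orbits of subgroups of the monodromy group of a generic line section. A count of fixed points then plays the part of B\'ezout's Theorem. In positive characteristic this group was studied by Rathmann \cite{Rat} and Kadets \cite{Kad}. Galois groups of projections were applied to arcs in \cite{BMi}.

From now on $\cC$ and $\cK$ are as in Theorem \ref{main}, with $n\geq3$, and $\K=\overline{\F}_q$. A \emph{branch} is a place of $\K(\cC)$. Its \emph{order} is its intersection multiplicity with a general line through its center, and it is \emph{singular} if its order exceeds $1$. The proof has four steps.
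\begin{enumerate}
\item We show that the surface of collinear triples has no component defined over $\F_q$. This leaves two types of monodromy groups.
\item We deduce that $q$ is even and that $\cC$ has a nucleus $N$.
\item We study the branches on a generic line through $N$. This leaves four numerical possibilities.
\item We determine the curve in each of them.
\end{enumerate}

Let $\alpha,\beta$ be indeterminates, and let $\Omega$ be the set of the $n$ points of $\cC$ on the line $y=\alpha x+\beta$. Let $A$ and $G$ be the Galois groups of $\Omega$ over $\F_q(\alpha,\beta)$ and over $\K(\alpha,\beta)$. Then $G$ is normal in $A$, and $A/G$ is generated by the Frobenius coset $\sigma G$. The orbits of $G$ on ordered $j$-tuples of distinct points correspond to the irreducible surfaces of collinear $j$-tuples of $\cC$ which dominate the dual plane. As $\cC\times\cC$ is irreducible, $G$ is $2$-transitive.

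\begin{proposition}\label{prop:two}
Every element of $\sigma G$ fixes at most two points of $\Omega$.
\end{proposition}

\begin{proof}
Otherwise some orbit on triples is $\sigma$-stable, and the corresponding absolutely irreducible surface $\cS$ is defined over $\F_q$.

Suppose that $q\geq(2n)^{13}$. We regard $\cS$ as a surface in $\mathbb A^6$, of degree $\delta\leq2n^3$. Since $q>6\delta^2$, \cite[Theorem 7.1]{CaMa} gives
\[
|\cS(\F_q)|\geq q^2-\delta^2q^{3/2}-5\delta^{13/3}q>q^2/2 .
\]
By the Hasse--Weil bound for singular curves \cite{AP}, $|\cC(\F_q)|\leq q+n^2\sqrt q\leq q+q/(20n)$. So at most $q/(10n)$ rational points of $\cC$ are outside $\cK$. Each rational triple of $\cS$ has a repeated point or a point outside $\cK$. Those of the first kind lie on three hyperplane sections of $\cS$. Hence
\[
|\cS(\F_q)|\leq3\delta q+3\cdot\frac q{10n}\cdot\Big(q+\frac q{20n}\Big)\cdot n<q^2/2,
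\]
a contradiction.

Suppose now that $\cC$ is rational and $q\geq(8n)^4$. Parametrize $\cC$ birationally over $\F_q$, and regard $\cS$ as a surface in the space of parameters $(t_1,t_2,t_3)$. It is a component of the collinearity determinant, is not a plane $t_i=t_j$ or $t_i=c$, and has degree $\delta\leq3n-3$. By \cite[Section 11]{GL},
\[
|\cS(\F_q)|\geq q^2-\delta^2q^{3/2}-12(\delta+3)^4q>q^2/2 .
\]
At most $q/(20n)+n^2$ parameters in $\F_q$ fail to give a simple point of $\cC$ lying in $\cK$. So $\cS(\F_q)$ is covered by at most $3(q/(20n)+n^2+1)$ planes, each containing at most $3nq$ of its points. This again gives fewer than $q^2/2$ points.
\end{proof}

In particular $G\neq A$, and $G$ is not $3$-transitive.

\begin{proposition}\label{prop:groups}
One of the following holds.
\begin{enumerate}
\item \emph{Affine type:} $n$ is a power of $2$ and $A\leq\mathrm{A\Gamma L}(1,n)$.
\item \emph{Projective type:} $n=r+1$ with $r\geq5$ an odd prime power, and $\PSL(2,r)\leq G<A\leq\mathrm{P\Gamma L}(2,r)$.
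\end{enumerate}
\end{proposition}

\begin{proof}
We apply to $A$ the list of $2$-transitive groups; see \cite[Sections 7.3, 7.4]{Cam} and \cite[Appendix 1]{Lie}.

Let $A$ be almost simple with socle $S\leq G$. By Proposition \ref{prop:two}, $S\neq A$ and no orbit of $S$ on ordered triples is $A$-invariant. Apart from the projective type, the groups with $S\ne A$ and $S$ not $3$-transitive are linear of dimension at least $3$, unitary, Suzuki or Ree groups. In the linear case the non-collinear triples form an invariant orbit. In the unitary case the collinear triples of isotropic points do. For $\PSL(2,8)$ on $28$ points, $2$-transitivity forces $G=A$. For the other Ree groups and the Suzuki groups, $\sigma G$ contains a field automorphism, which fixes at least five points.

Let $A$ be affine. Since $G$ is $2$-transitive, some $g\in\sigma G$ fixes $0$ and a vector $v\neq0$. It fixes all multiples of $v$ over the prime field, so $n$ is a power of $2$. Suppose that the stabilizer $A_0$ is not contained in $\mathrm{\Gamma L}(1,n)$. Then the last term $S\leq G$ of its derived series is $\mathrm{SL}(d,b)$, $\mathrm{Sp}(d,b)'$, $G_2(b)'$ or $A_7$, acting on $\F_b^d$ with $d\geq2$, and $A_0$ is $\F_b$-semilinear. If $b=2$, then $G\neq A$ leaves only $A_0=\mathrm{Sp}(4,2)$ and $A_0=G_2(2)$. Here $\sigma G$ contains a linear involution, which fixes at least four vectors. If $b>2$, the field automorphism attached to $g$ has fixed field $\F_2$, because $g$ fixes only two multiples of $v$. The coset $gS$ contains the product of this automorphism with a diagonal matrix. By Hilbert's Theorem 90 that product fixes $2^d$ vectors, a contradiction.
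\end{proof}

Let $G^\circ$ be the translation group in the affine type, and $G\cap\PGL(2,r)$ in the projective type. We shall use the following standard facts.
\begin{enumerate}
\item[(G1)] Every $2$-subgroup of $G/G^\circ$ is cyclic. In the projective type, a $2$-subgroup of $G^\circ$ is cyclic or dihedral, and is cyclic if it fixes a point.
\item[(G2)] An element fixing two points in the affine type, or three points in the projective type, is conjugate to a field automorphism. If it is nontrivial, it fixes at most $\sqrt n$, respectively $\sqrt r+1$, points. If it is an involution, equality holds.
\item[(G3)] $G$ contains no transposition, since it is $2$-transitive and is not the symmetric group.
\end{enumerate}

A separable cover $\pi$ of smooth projective curves over a finite field is \emph{exceptional} if the diagonal is the only absolutely irreducible component of $\pi(P)=\pi(P')$ defined over that field. An exceptional cover is bijective on rational points \cite{GTZ}.

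\begin{proposition}\label{prop:nucleus}
The number $q$ is even, and all tangents of $\cC$ pass through a point $N\in\PG(2,q)$. No $\F_q$-rational branch is centered at $N$, and the separable part of the projection from $N$ is exceptional.
\end{proposition}

\begin{proof}
Let $Q=q^j$ with $j\equiv1\pmod{|A/G|}$. Fix a curve $\mathcal B$ of the dual plane such that each line outside $\mathcal B$ meets $\cC$ in $n$ distinct points. If such a line is defined over $\F_Q$, Frobenius acts on these points as an element of $\sigma G$. So at most two of them are rational.

Call a simple point of $\cC$ \emph{good} if its pencil of lines is not contained in $\mathcal B$. Only finitely many points are not good. Let $P\in\cC(\F_Q)$ be good. Over infinitely many extensions of $\F_Q$, only a bounded number of fibers of the projection from $P$ contain two rational branches. By the Hasse--Weil bound this projection is exceptional, hence bijective on $\F_Q$-rational branches. Thus there are $Q+1$ such branches, and the good points form an arc of size $Q-O(1)$. Moreover the tangent at $P$ contains the center of no other rational branch.

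By Segre's theorems \cite[Chapter 10]{Hir}, an arc with more than $Q-\sqrt Q/4+7/4$ points lies on a conic if $Q$ is odd, and in a hyperoval if $Q$ is even. As $n\geq3$ and $Q$ can be taken large, $q$ is even. The tangent at a good point meets the hyperoval again, in one of its $O(1)$ other points. So, for $Q$ large, some point $N$ lies on the tangents at more than $n(n-1)$ simple points, and hence on all tangents. This point is unique, so it is $\F_q$-rational.

By the last sentence of the second paragraph, $N$ is the center of no rational branch, and the projection from $N$ is injective on good rational points. This holds for every $Q$ as above, and exceptionality follows from the Hasse--Weil bound.
\end{proof}

\section{The branches at the nucleus}\label{sec:branches}

Choose coordinates over $\F_q$ so that $N=(0:1:0)$ and the line at infinity is not tangent to a branch centered at $N$. Then $dx=0$ and $dy\neq0$ in $\K(\cC)=\K(x,y)$. Write
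\[
x=X^{\varepsilon},\qquad \varepsilon=2^e\geq2,\qquad s=[\K(\cC):\K(X)],\qquad y'=dy/dX,
\]
with $X\in\F_q(\cC)$ separating. If $m_N\geq0$ is the multiplicity of $N$ on $\cC$, then
\[
n=\varepsilon s+m_N .
\]
The cover $X$ is exceptional, and so $s\neq2$. At a branch of order $m$ centered at $N$, the function $x$ is finite and $y$ has a pole of order $m$.

We first deal with the other singular points.

\begin{lemma}\label{le:M}
Let $M\neq N$ be a point of $\cC$ whose branches have orders $m_1,\ldots,m_j$. Then $G$ has a subgroup with orbits of lengths $m_1,\ldots,m_j$ which fixes the remaining $n-\sum m_i\geq1$ points. This subgroup has a normal Sylow $2$-subgroup with cyclic quotient.
\end{lemma}

\begin{proof}
The geometric monodromy group of the projection from a generic point $O$ of the plane is a subgroup of $G$. The line $OM$ is not tangent at $M$, and it is transversal to $\cC$ elsewhere because $M\neq N$. Take an inertia group over this line.
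\end{proof}

We now let the generic line approach $N$. Put $\xi=\beta/\alpha$, so that the line is $y=\alpha(x+\xi)$. Give $\K(\xi)(\alpha)$ the absolute value which is trivial on $\K(\xi)$ and has $|\alpha|>1$, and extend it to an algebraic closure $L$. The residue field is identified with the algebraic closure $\kappa\subset L$ of $\K(\xi)$. Let
\[
W\leq I\leq D\leq G
\]
be the images of the wild inertia, inertia and decomposition groups. Recall that wild inertia consists of the isometric automorphisms $g$ with $|g(a)-a|<|a|$ for all $a\in L^*$. The group $W$ is the Sylow $2$-subgroup of $I$, and it is normal in $D$.

Over $\kappa$, the function $(x+\xi)/y$ has zeros of order $\varepsilon$ at the $s$ affine points $P_1,\ldots,P_s$ with $x=\xi$. It also has a zero of order $m$ at each branch of order $m$ centered at $N$. Each zero, of order $m$ and with local parameter $u$, accounts for $m$ points of $\Omega$, which satisfy $|u|^m=|\alpha|^{-1}$. We call this set a \emph{cluster}. The clusters of $P_1,\ldots,P_s$ are \emph{regular}, and the others are \emph{nuclear}.

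The clusters are the orbits of $I$, and $D$ permutes the regular ones transitively. The orbits of $W$ in a cluster of size $m$ have length the largest power of $2$ dividing $m$. Thus two points $Z,Z'$ of the cluster are in the same $W$-orbit exactly when $|u(Z)-u(Z')|<|u(Z)|$.

\begin{lemma}\label{le:regular}
On each regular cluster, $I$ induces $\mathrm{AGL}(1,\varepsilon)$ and $W$ induces its translation group. The kernels of $W$ on the $s$ regular clusters are distinct. If $e=1$, $s=3$, and the product of the three characters of $W$ so obtained is trivial, then $y/y'^2$ has trace zero over $\K(X)$.
\end{lemma}

\begin{proof}
At $P_j$ put $\eta=y(P_j)$, $u=y+\eta$ and $c=y'(P_j)^{-\varepsilon}$. Then $x+\xi=cu^\varepsilon+O(u^{2\varepsilon})$. Choose $\lambda$ with $\lambda^{\varepsilon-1}=1/(c\alpha)$ and put $u=\lambda w$. The equation of the line becomes
\[
w^\varepsilon+w=\eta/\lambda+\theta,\qquad |\theta|\leq|\alpha u^{2\varepsilon}/\lambda|\leq1 .
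\]
If $w_0^\varepsilon+w_0=\eta/\lambda$, then $|w+w_0|\leq1$. So for $g\in W$ the residue of $g(w)+w$ is $g(w_0)+w_0\in\F_\varepsilon$. Put $\varphi=y^{\varepsilon-1}/y'^{\varepsilon}$, so that $(\eta/\lambda)^{\varepsilon-1}=\varphi(P_j)\alpha$.

The Artin--Schreier classes of the elements $\gamma\alpha^{1/(\varepsilon-1)}$, $\gamma\in\kappa^*$, stay nontrivial in every tame extension of $\kappa((1/\alpha))$, since their poles have odd order. Hence $W$ acts on the cluster by all translations of $\F_\varepsilon$. The characters which occur are those with $\gamma^{\varepsilon-1}=\varphi(P_j)$. As $I$ multiplies $\lambda$ by every element of $\F_\varepsilon^*$, the first assertion follows. So does the last one, because the class is additive in $\gamma$.

Two equal kernels would give $\varphi(P_i)=\varphi(P_j)$. Evaluation at $P_1,\ldots,P_s$ gives the $s$ embeddings of $\K(\cC)$ into $\kappa$ with $X\mapsto\xi^{1/\varepsilon}$, and these commute with $d/dX$. From $\varphi'/\varphi=y'/y$ we get $y=(\varphi/\varphi')^\varepsilon/\varphi$. Therefore $y(P_i)=y(P_j)$, and $i=j$.
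\end{proof}

Group the points $Z\in\Omega$ according to the residue $\bar x(Z)\in\kappa$ of $x(Z)$, and call the classes \emph{directions}. The regular clusters together form one direction. Each tangent line at $N$ gives another, made of at most $s$ nuclear clusters.

The next lemma shows that a suitable subgroup of $W$ moves different directions independently. Its proof restricts the cover to a small polydisc, as in the definition of ramification groups by Abbes and Saito \cite{AS}.

\begin{lemma}\label{le:cells}
There is a nontrivial elementary abelian subgroup $T\leq W$, normal in $D$, whose orbits (called \emph{cells}) have the following properties.
\begin{enumerate}
\item[(a)] The pointwise stabilizer in $T$ of any direction is transitive on each cell of every other direction.
\item[(b)] Branches at $N$ which are conjugate over $\F_q$ have cells of the same size.
\end{enumerate}
\end{lemma}

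\begin{proof}
For $Z,Z'$ in one cluster, with local parameter $u$, put
\[
d(Z,Z')=|u(Z)-u(Z')|\cdot|y_u(Z)|,\qquad y_u=dy/du .
\]
The second factor is constant on the cluster, and $d$ does not depend on the choice of $u$. Let $\rho$ be the least positive value of $d$ over all clusters. The regular clusters give $\rho\leq|\lambda|<1$. Define the cell of $Z$ to be the set of $Z'$ in its cluster with $d(Z,Z')\leq\rho$. Let $T$ be the subgroup of $W$ which stabilizes every cell. It is normal in $D$. Property (b) holds because Frobenius extends to an isometric automorphism of $L$ fixing $\alpha$ and $\beta$.

We have $\rho<|u(Z)y_u(Z)|$. Indeed, if the cluster has even size, then $W$ moves $Z$. If it has odd size, then it is nuclear and $|uy_u|=|y|=|\alpha|$. So each cell lies in one $W$-orbit.

Take $\pi\in L$ with $|\pi|=\rho$, and consider the disc
\[
u=u(Z)+\pi w/y_u(Z),\qquad |w|\leq1 .
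\]
On it, $(y+\alpha x+\beta)/\pi$ is a power series in $w$. Its linear term is $w$, since $dx=0$. Its zeros are the points of the cell, and they have distinct residues by the minimality of $\rho$. So the series has integral coefficients, and its reduction is a separable polynomial $E_Z(w)$ whose roots are these residues. An element of $W$ stabilizing the cell preserves the leading terms of differences, so it acts on the residues as a translation. Hence $T$ is elementary abelian.

It remains to produce enough elements of $T$. Give $L'=L(z_1,z_2)$ the Gauss absolute value, extended to $\overline{L'}$. The substitution
\[
\iota:\ \alpha\mapsto\alpha+\pi z_1,\qquad\beta\mapsto\beta+\pi z_2
\]
is isometric on $\K(\alpha,\beta)$, and so extends to an isometric embedding $\iota:L\to\overline{L'}$. On the disc of $Z$, the equation of the new line reduces to
\begin{equation}\label{eq:red}
E_Z(w)=\bar x(Z)z_1+z_2 .
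\end{equation}
By counting roots, all of $\iota(\Omega)$ lies in these discs. As $\iota$ is isometric, it carries the cells to the sets of points in the various discs, and it respects directions.

Let $g$ be an isometric automorphism of $\overline{L'}$ over $L'$. It stabilizes each disc and the field $\iota(L)$. Every element of $\iota(L)^*$ has the form $a(1+\theta)$ with $a\in L$ and $|\theta|<1$, since this is true for units and for rational powers of $\iota(\alpha)$. Thus $\iota^{-1}g\iota$ belongs to wild inertia and induces an element of $T$.

These automorphisms $g$ induce the full Galois group of the residue field $\kappa(z_1,z_2)$. For two different directions, the right-hand sides $\ell_1,\ell_2$ of \eqref{eq:red} are algebraically independent. So $E_Z(w)-\ell_2$ is irreducible over $\overline{\kappa(\ell_1)}(\ell_2)$. This shows that the cells are the orbits of $T$, and it proves (a).
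\end{proof}

Two consequences will be used repeatedly.
\begin{enumerate}
\item[(C1)] If $|T|=2$, then by (a) exactly one direction contains cells of size greater than $1$.
\item[(C2)] If $s=1$, directions and clusters coincide. No branch at $N$ is rational. So by (b), a nuclear direction is always accompanied by a second one whose cells have the same size.
\end{enumerate}

\begin{proposition}\label{prop:cases}
One of the following holds.
\begin{enumerate}
\item[(i)] $n=2^e$, $s=1$, $m_N=0$, and $G$ is of affine type.
\item[(ii)] $n=6$, $e=1$, $s=3$, $m_N=0$, $G=\PSL(2,5)$, and $y/y'^2$ has trace zero over $\K(X)$.
\item[(iii)] $n=6$ or $n=10$, $e=s=1$, and $G$ is of projective type. Exactly two branches are centered at $N$; they are conjugate and have order $(n-2)/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $U=W\cap G^\circ$. This group is normal in $D$. By (G1), $W/U$ is cyclic, and so is every subgroup of $W$ meeting $U$ trivially.

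\smallskip
\noindent{\bf Case $e\geq2$.} The only nontrivial normal $2$-subgroup of $\mathrm{AGL}(1,\varepsilon)$ is the translation group, which is not cyclic. Hence a cyclic subgroup of $W$ which is normal in $I$ acts trivially on the regular clusters. Also $U$ is transitive on each of them.

In the affine type $U$ is semiregular on $\Omega$. In the projective type, an element of odd order of $I$ acts nontrivially on the cyclic or dihedral group $U$. So $U$ is a four-group and a minimal normal subgroup of $I$, and it fixes no point; moreover $\varepsilon=4$. In both types $U$ is faithful on every cluster.

The kernel of $W$ on any cluster is therefore cyclic, and so acts trivially on all regular clusters. By Lemma \ref{le:regular}, $s=1$. Suppose that $m_N>0$. The pointwise stabilizer in $T$ of a nuclear cluster is trivial on the regular cluster, so by (a) the regular cells are single points. Then $T$ is cyclic, of order $2$, and (C1) contradicts (C2). Hence $n=2^e$. The projective type would give $n=4$, which is too small. This is (i).

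\smallskip
\noindent{\bf Case $e=1$, $s\geq3$.} The regular clusters are pairs, and they give $s$ distinct characters of order $2$ of $W$. As $W/U$ is cyclic, $U$ moves one of these pairs, and hence all of them.

If $|U|=2$, then $W$ has at most three characters of order $2$. So $s=3$ and their product is trivial, and $U$ cannot be nontrivial under all three. Thus $|U|>2$, which excludes the affine type. Now $U\leq\PGL(2,r)$ acts faithfully on the union of the pairs, so it is a four-group. Each pair is the fixed set of one of its involutions. Therefore $s=3$, the group $D$ permutes the three involutions transitively, and $U$ is semiregular on the other $m_N=r-5$ points.

Suppose that $m_N>0$. There are at least two branches at $N$, of orders divisible by $4$, so $r\geq13$. The pointwise stabilizer in $T$ of the regular direction meets $U$ trivially and so has order at most $2$. By (a), nuclear cells have size at most $2$, and thus $U\not\leq T$. Since $T$ is normal in $D$, we get $U\cap T=1$ and $|T|=2$. By (C1), $T$ moves points in only one direction.

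If this is the regular direction, $T$ fixes $r-5>\sqrt r+1$ points, against (G2). If it is a nuclear direction, $T$ fixes the six regular points. Then $r=p^f$ is a square, $r\geq25$, and $T$ moves $r-\sqrt r$ points. By (b) the corresponding tangent line is rational. Its fiber under $X$ contains a rational branch, so the direction has at most two clusters. The group $I\cap G^\circ$ stabilizes the three pairs, hence centralizes $U$, and so equals $U$. Thus $|I|\leq4f$ and $r-\sqrt r\leq8f$. This fails for every odd square $r\geq25$.

Hence $r=5$, $G=\PSL(2,5)$ and $W=U$. Lemma \ref{le:regular} gives (ii).

\smallskip
\noindent{\bf Case $e=s=1$.} Here $m_N=n-2$. By (G3), $T$ moves a nuclear point. If a nuclear cell has size $c$, then $c^2\leq|T|$ by (C2) and (a). In the projective type $|T|\leq8$ by (G1). In the affine type $|T|\leq4$, since $T$ stabilizes the regular pair. So $|T|\geq4$ and all cells have size at most $2$. Counting fixed points gives
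\begin{equation}\label{eq:count}
\sum_{1\neq g\in T}|\mathrm{Fix}(g)|=\sum_{Z\in\Omega}(|T_Z|-1)\geq n\Big(\frac{|T|}2-1\Big).
\end{equation}
Thus some involution fixes at least $n/3$ points. In the affine type, (G2) forces $n=4$ and a transposition, against (G3). In the projective type it forces $r=5$ or $r=9$.

If $r=5$, then $m_N=4$, and (C2) gives two conjugate branches of order $2$.

If $r=9$, then $G$ contains a field automorphism, so $G=\mathrm{P\Sigma L}(2,9)\cong S_6$. The odd involutions of $S_6$ fix four of the ten points and the even ones fix two. For $|T|=8$ the left side of \eqref{eq:count} is at most $22$, which is too small. So $|T|=4$ and equality holds in \eqref{eq:count}. All cells have size $2$, and the fixed sets of the three involutions partition $\Omega$ into parts of sizes $4,4,2$. By (a) these parts are the directions. This is (iii).
\end{proof}

\section{The remaining cases}

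We describe a rational curve by the three-dimensional space of functions which defines its map to the plane, up to a common factor. The Frobenius map on coefficients acts on $\K(\cC)$ with fixed field $\F_q(\cC)$; we call it conjugation.

\subsection{Curves of degree $2^e$}

\begin{proposition}\label{prop:i}
In case {\rm(i)}, $\cC$ is equivalent over $\F_q$ to \eqref{eq:T}.
\end{proposition}

\begin{proof}
With $t=X$, the curve is given by $\langle1,t^n,y\rangle$, where $y$ is a polynomial of degree at most $n$. Regard $dy/dt$ as a nonzero binary form of degree $n-2>0$. A zero of this form is a singular branch, of order $m$ say. It is the only branch with its center $M$, because $x$ is injective on branches.

Suppose that $m\leq n-2$. The subgroup of Lemma \ref{le:M} fixes two points, so it has order at most $e$. By (G2), $n-\sqrt n\leq m\leq e$. This gives $n=4$ and $m=2$, against (G3).

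So $m=n-1$, and $M$ is unique and rational. Move its branch to $t=\infty$ over $\F_q$. The lines through $N$ still give $\langle1,t^n\rangle$, and those through $M$ give $\langle1,t\rangle$. Finally, the projection from an affine point $t_0$ is $t\mapsto(t+t_0)^{n-1}$. By the proof of Proposition \ref{prop:nucleus} it is bijective over some extension of $\F_q$, so $\gcd(e,h)=1$.
\end{proof}

\subsection{Sextics not containing the nucleus}

\begin{proposition}\label{prop:ii}
In case {\rm(ii)}, $\cC$ is equivalent over $\F_q$ to \eqref{eq:Se}, \eqref{eq:P} or \eqref{eq:A}.
\end{proposition}

\begin{proof}
The cover $X$ is exceptional of degree $3$, so it is cyclic over $\K$. If $g$ is the genus of $\cC$, it has $g+2$ ramified branches. We may assume that the line at infinity contains neither these nor any singular point. Then $y$ has poles only at the three points at infinity, of order at most $2$, and $dy$ has double poles there. So $dy$ has $2g+4$ zeros, counted with multiplicity. They are exactly the singular branches.

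Let $M$ be the center of one of them. The subgroup of Lemma \ref{le:M} lies in a dihedral group of order $10$, so it has order $5$ or $2$. Thus the singular branches at $M$ are one of order $5$ or two of order $2$. In particular $M$ has multiplicity at least $4$, so it is unique and rational.

Suppose that there is one branch of order $5$. Then $g=0$, and this branch is ramified for $X$ because $x=X^2$. Over $\F_q$ we may put it at $t=\infty$ and the other ramified branch at $t=0$. The lines through $N$ give $\langle1,t^6\rangle$ and those through $M$ give $\langle1,t\rangle$. Since $t^3$ is exceptional, $h$ is odd. This is \eqref{eq:Se}.

Suppose that there are two branches $B_1,B_2$ of order $2$. They lie in one unramified fiber $\{B_1,B_2,B_3\}$ of $X$. Let $y_1=y,y_2,y_3$ be the conjugates of $y$ over $\K(X)$. We know that $\sum y_i/y_i'^2=0$. Differentiating and squaring gives $\sum1/y_i'^2=0$. These two relations imply
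\[
(y_2+y_3)y_1'^2=(y_1+y_3)y_2'^2=(y_1+y_2)y_3'^2 .
\]
So the nonzero function $Y=y_2+y_3$ satisfies $Yy'^2\in\K(X)$.

The function $Y$ is regular at affine branches and has at most six zeros. At a ramified branch $y'$ has a double pole, so the valuation of $Y$ is congruent to $1$ modulo $3$. At one of $B_1,B_2$ the valuation of $y'$ is at least $g+2$, while at $B_3$ it is $0$. Hence $Y$ has valuation at least $2g+4$ at $B_3$. It follows that
\[
(g+2)+(2g+4)\leq6 .
\]
So $g=0$, and all zeros of $Y$ have been found.

Choose a coordinate $t$ over $\K$ with the ramified branches at $0,\infty$ and $B_3$ at $1$. Write the functions of the system as binary sextics in $t$. The lines through $N$ give $\langle1,t^6\rangle$. The function $Y$ becomes a multiple of $t(t+1)^4$, and the trace $y+Y$ lies in $\langle1,t^3,t^6\rangle$. So the curve is given by $\langle1,t^6,t^5+ct^3+t\rangle$. The derivative of the last function vanishes at the primitive cube roots of unity $B_1,B_2$, whence $c=1$.

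The coordinate $t$ is unique up to inversion, so its conjugate is $t$ or $1/t$. In the first case $t^3$ permutes $\F_q$, so $h$ is odd and we obtain \eqref{eq:P}. In the second case the rational branches are those with $t^{q+1}=1$. Then $3\nmid q+1$, so $h$ is even, and dividing by $t^3$ we obtain \eqref{eq:A}.
\end{proof}

\subsection{Curves containing the nucleus}

\begin{proposition}\label{prop:iii}
In case {\rm(iii)}, $n=10$ and $\cC$ is equivalent over $\F_q$ to \eqref{eq:Su}.
\end{proposition}

\begin{proof}
The curve is rational. Choose $t$ with its zero and pole at the two branches centered at $N$, and with value $1$ at a rational branch. The conjugate of $t$ is $1/t$. The curve is given by a conjugation-stable space $\langle t,t^{-1},R\rangle$, where $R$ is a Laurent polynomial with extreme exponents $\pm n/2$ and without terms in $t^{\pm1}$.

A point $M\neq N$ has multiplicity at most $n-m_N=2$. By Lemma \ref{le:M} and (G3), no singular branch is centered there. So $d(tR)/dt$ has no zero in $\K^*$, that is, $R$ has exactly one term of even exponent. By conjugation this term is constant. After scaling,
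\[
R=at^5+bt^3+1+\bar bt^{-3}+\bar at^{-5},\qquad \bar a=a^q,\quad\bar b=b^q .
\]
Here $a\neq0$ if $n=10$, while $a=0\neq b$ if $n=6$.

Let $p_1,p_2,p_3$ be the elementary symmetric functions of $t_1,t_2,t_3$. Write $[i,j,k]$ for the determinant with rows $(t_l^i,t_l^j,t_l^k)$. In characteristic $2$ we have $V=[2,1,0]=p_1p_2+p_3$, and
\begin{gather*}
[10,6,4]=p_1^2p_3^4V^2,\qquad[8,6,4]=p_3^4V^2,\qquad[6,5,4]=p_3^4V,\\
[6,4,2]=p_3^2V^2,\qquad[6,4,0]=p_2^2V^2 .
\end{gather*}
So three distinct nonzero parameters give collinear points exactly when
\begin{equation}\label{eq:surface}
p_3^4+(p_1p_2+p_3)H^2=0,
\end{equation}
where
\[
H=\sqrt a\,p_1p_3^2+\sqrt{\bar a}\,p_2+C,\qquad C=\sqrt b\,p_3^2+\sqrt{\bar b}\,p_3 .
\]
The group $G$ has the same two orbits on ordered triples as $\PSL(2,r)$. Since $r\equiv1\pmod4$, each of them is stable under reordering. Thus $G$ has two orbits on unordered triples, and the surface \eqref{eq:surface} is reducible in the region $p_3\neq0$. Note that $H\neq0$ on this part of the surface.

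If $n=6$, then $H=C$, and the equation is $p_1p_2=p_3+p_3^4/C^2$. The right side is a nonzero function of $p_3$, so the surface is irreducible. Hence $n=10$.

Put $\nu=\sqrt{a\bar a}$ and $v=\sqrt a\,p_1p_3^2$. In the coordinates $(v,H,p_3)$ the equation reads
\[
v^2+(H+C)v=\nu p_3^3\,(1+p_3^3/H^2).
\]
It is reducible only if, for some $z\in\K(H,p_3)$,
\[
z^2+z=\frac{\nu p_3^3(H^2+p_3^3)}{H^2(H+C)^2}.
\]
If $C\neq0$, the expansion of the right side at $H=0$ begins with a term in $H^{-2}$ and has no term in $H^{-1}$. This is impossible for $z^2+z$, so $b=0$. The right side is now $\nu(w+w^2)$ with $w=p_3^3/H^2$, and it has the same Artin--Schreier class as $(\nu+\sqrt\nu)w$. Since $w$ has a pole of odd order at $p_3=\infty$, we get $\nu=1$. Thus $a^{q+1}=1$, and we obtain \eqref{eq:Su}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
If $n=2$, then $\cC$ is a conic, which for $q$ even is \eqref{eq:T} with $e=1$. If $n\geq3$, the curve is determined by Propositions \ref{prop:nucleus}, \ref{prop:cases}, \ref{prop:i}, \ref{prop:ii} and \ref{prop:iii}.

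Let $\mathcal H$ be the corresponding conic ($q$ odd) or hyperoval ($q$ even). It contains all simple rational points of $\cC$, so
\[
|\cK\cap\mathcal H|\geq q-q/(20n)-n^2>(q+3)/2 .
\]
At most $(q+3)/2$ lines through a point outside $\mathcal H$ meet $\mathcal H$. One of them contains two points of $\cK\cap\mathcal H$, so such a point cannot belong to $\cK$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The image of $t\mapsto(g_1(t):g_2(t):1)$ is a rational curve of degree $n\leq q^{1/4}/8$. It contains at least $q-q^{1/4}/8$ points of $D(f)$, so it is not a line and Theorem \ref{main} applies. If $g_1$ and $g_2$ are powers of $t$, distinct branches of this curve have distinct centers. This excludes \eqref{eq:P}, \eqref{eq:A} and \eqref{eq:Su}, each of which has two branches with a common center.
\end{proof}

\end{document}
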